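\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Sym{{\rm Sym}}
\def\Tr{{\rm Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{$\Box$\vspace{2ex}}

\title{The degrees of independent invariants of primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Lemke Oliver: every primitive permutation group $G$ of degree $n$ has $n$ algebraically independent invariants of degree $O(\log|G|/\log n)$. We then show that much smaller degrees often suffice. Degree $O(\log n)$ is enough unless $G$ contains $A_n$, and for a classical group of dimension $m$ acting on singular points the optimal degree has order $\sqrt m$, where $m$ had been predicted. The proofs apply the trace form to bases of the generic $G$-extension that consist of polynomials of small degree.
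\end{abstract}

\section{Introduction}

A basic problem in invariant theory is to decide how large the degrees of polynomial invariants must be before they determine a general orbit up to finitely many choices. For a permutation group $G\leq S_n$, let $\gamma(G)$ be the least $D$ such that $\Q[x_1,\ldots,x_n]^G$ contains $n$ algebraically independent elements of degree at most $D$. Let $\beta(G)\geq\gamma(G)$ be the least $D$ such that the invariants of degree at most $D$ generate the field $\Q(x_1,\ldots,x_n)^G$. These quantities govern the sample complexity of orbit recovery \cite{BBK}, and are studied for general finite groups in \cite{BGHR,BD}. They also arise in counting number fields, where one specifies a field with Galois group $G$ by the values of the invariants at the conjugates of a small algebraic integer \cite{EV,LO}.

The elementary symmetric polynomials give $\gamma(G)\leq n$, and G\"obel's theorem \cite{Go} gives $\beta(G)\leq\max\{n,\binom n2\}$. For primitive groups much more is known. Put
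\[
\lambda(G)=\frac{\log|G|}{\log n}.
\]
Lemke Oliver \cite[\S4]{LO} deduced from the solution of Pyber's base size conjecture \cite{DHM,HLM} that $\gamma(G)\ll\lambda(G)^2$ for every primitive $G$. For almost simple groups in their natural actions he obtained
\begin{equation}\label{eqconj}
\gamma(G)\ll\lambda(G).
\end{equation}
In the discussion after \cite[Theorem 1.10]{LO} he makes two predictions. The first is that \eqref{eqconj} holds for all primitive groups. The second, based on an orbit counting heuristic, is that for the natural actions there is a matching lower bound $\gamma(G)\gg\lambda(G)$.

We settle both questions. Theorem \ref{thmain} proves \eqref{eqconj} for all primitive groups, and gives the stronger bound $\beta(G)\ll\lambda(G)$ when $G$ does not contain $A_n$. The second prediction is false. A classical group of dimension $m$ acting on singular points has $\lambda(G)\asymp m$, whereas Theorem \ref{thclass} gives
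\[
\gamma(G)\asymp\sqrt m .
\]
Moreover, although $\lambda(G)$ can have order $\sqrt n$ for a primitive group not containing $A_n$, Theorem \ref{thlog} shows that every such group has $\gamma(G)\ll\log n$. This is best possible up to a factor of $\log\log n$.

The bound $\lambda(G)^2$ comes from a base of $G$, that is, a set with trivial pointwise stabilizer. Giving its $b$ points distinct exponents produces a monomial with trivial stabilizer, of degree about $b^2/2$. As observed in \cite[Theorem 4.7]{LO}, one can instead use a few subsets whose setwise stabilizers intersect trivially. Such subsets have long been studied. All but finitely many primitive groups other than $A_n$ and $S_n$ have a single subset with trivial stabilizer \cite{CNS,Se}, and Babai and Cameron \cite{BC} find one of size at most $n^{1/2+o(1)}$. We show that boundedly many subsets of total size $O(\lambda(G))$ are enough.

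No monomial of degree much below $\lambda(G)$ has trivial stabilizer, so smaller degrees require another idea. We mark a bounded number of subsets, now possibly large, and identify each point by a small configuration of marked points that depends on it. For the classical groups this configuration records a computation of the corresponding vector in $O(\sqrt m)$ steps.

The conjecture is proved in \S2, and the two smaller bounds in \S3. Throughout, $n\geq2$ and all implied constants are absolute. The classification of finite simple groups enters only through the results quoted in \S2.2, and is not used for Theorem \ref{thclass}.

\section{Lemke Oliver's conjecture}

Let $G\leq\Sym(\Omega)$ with $|\Omega|=n$. It acts on $L=\Q(x_\omega:\omega\in\Omega)$ by $gx_\omega=x_{g\omega}$. Following Blum-Smith and Derksen \cite{BD}, define the {\it spanning degree} $\sigma(G)$ to be the least $D$ such that the polynomials of degree at most $D$ span $L$ over $L^G$. Our first theorem is the following.

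\begin{theorem}\label{thmain}
Let $G$ be a primitive permutation group of degree $n$. Then $\gamma(G)\ll\lambda(G)$. If $G$ does not contain $A_n$, then in addition
\[
\beta(G)\ll\lambda(G)\qquad\mbox{and}\qquad\sigma(G)\asymp\lambda(G).
\]
\end{theorem}

In \S2.1 we reduce the theorem to the construction of a few small subsets of $\Omega$. In \S2.2 we construct them when every nontrivial element of $G$ moves many points. The remaining primitive groups are built from actions of symmetric groups on subsets, and we treat these and complete the proof in \S2.3.

\subsection{The trace form and rigid markings}

Let $H\leq G$, and let $g_1,\ldots,g_N$ represent the cosets $G/H$. By Galois theory, elements $u_1,\ldots,u_N$ of $L^H$ form a basis of $L^H$ over $L^G$ if and only if
\begin{equation}\label{eqdet}
\det(g_iu_j)_{i,j}\neq0 .
\end{equation}
Let $\delta(G,H)$ be the least $D$ such that the $H$-invariant polynomials of degree at most $D$ span $L^H$ over $L^G$. It exists because every element of $L$ can be written with a $G$-invariant denominator. Thus $\sigma(G)=\delta(G,1)$. We also put
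\[
\delta(G)=\max_{\omega\in\Omega}\delta(G,G_\omega).
\]
The trace from $L$ to $L^H$ is surjective and $L^G$-linear, and does not raise degrees. Hence $\delta(G)\leq\sigma(G)$.

The second inequality below is the main theorem of \cite{BD}. We give a direct argument that proves both.

\begin{lemma}\label{lemtrace}
We have $\gamma(G)\leq2\delta(G)+1$ and $\beta(G)\leq2\sigma(G)+1$.
\end{lemma}
\begin{proof}
Let $D\geq\delta(G,H)$, and let $F\subset L^G$ be the field generated by the $G$-invariant polynomials of degree at most $2D+1$. Choose a basis $u_1=1,u_2,\ldots,u_N$ of $L^H$ over $L^G$ consisting of polynomials of degree at most $D$, and let $\Tr$ be the trace of this extension. The matrix $M=(\Tr(u_iu_j))$ is invertible and has entries in $F$.

Suppose that $H$ fixes $\omega$. Write $x_\omega u_i=\sum_ja_{ij}u_j$ with $a_{ij}\in L^G$. Then
\[
(a_{ij})=\bigl(\Tr(x_\omega u_iu_j)\bigr)M^{-1}
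\]
has entries in $F$. So $Fu_1+\cdots+Fu_N$ contains $1$ and is stable under multiplication by $x_\omega$. Consequently the variables fixed by $H$ generate an extension of $F$ of degree at most $N$.

Taking $H=G_\omega$ for each $\omega$, with $D=\delta(G)$, shows that $L$ is algebraic over $F$. This gives the first inequality. Taking $H=1$ and $D=\sigma(G)$ gives $[L:F]\leq|G|=[L:L^G]$, so that $F=L^G$.
\end{proof}

A {\it marking} of $\Omega$ is a list $(S_1,\ldots,S_\nu)$ of subsets, not necessarily disjoint. Its {\it length} is $\nu$ and its {\it size} is $\sum_i|S_i|$. Its stabilizer consists of the $g\in G$ with $gS_i=S_i$ for all $i$, and the marking is {\it rigid} if this stabilizer is trivial. We encode a marking by the function
\begin{equation}\label{eqc}
c(\omega)=\sum_{i\,:\,\omega\in S_i}2^{i-1}\in\{0,1,\ldots,2^\nu-1\}.
\end{equation}

\begin{lemma}\label{lemrigid}
If $G$ has a rigid marking of length $\nu$ and size $N$, then $\sigma(G)\leq2^\nu N$.
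\end{lemma}
\begin{proof}
The monomial $\prod_\omega x_\omega^{c(\omega)}$ has trivial stabilizer and degree at most $2^\nu N$. Let $u$ be the largest monomial in its orbit, for a fixed monomial order. The matrix $(g^{-1}hu)_{g,h\in G}$ has $u$ on the diagonal and smaller monomials elsewhere, so its determinant has leading term $u^{|G|}$. By \eqref{eqdet}, the monomials $hu$ form a basis of $L$ over $L^G$.
\end{proof}

\subsection{Groups whose elements move many points}

We say that $G$ is of {\it subset type} $(m,\ell,r)$, where $m\geq5$, $1\leq\ell\leq m/2$ and $r\geq1$, if
\[
A_m^r\leq G\leq S_m\wr S_r\qquad\mbox{and}\qquad\Omega=\Delta^r,
\]
where $\Delta$ is the set of $\ell$-element subsets of $[m]=\{1,\ldots,m\}$. Here an element $g=(g_1,\ldots,g_r;\pi)$ acts by $(g\omega)_i=g_i\omega_{\pi^{-1}i}$. Let $b(G)$ denote the least size of a base, so that $\lambda(G)\leq b(G)$. We use the following known results.

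\begin{itemize}
\item[(A)] (Halasi--Liebeck--Mar\'oti \cite[Theorem 1.1 and Corollary 1.3]{HLM}.) If $G$ is primitive, then $b(G)\leq2\lambda(G)+24$. If also $G$ does not contain $A_n$, then $b(G)\leq\max\{\sqrt n,25\}$.
\item[(B)] (Liebeck--Saxl \cite[Theorem 2]{LS}; Liebeck \cite{Li}.) If $G$ is primitive and not of subset type, then every nontrivial element of $G$ moves at least $n/3$ points, and $b(G)\ll\log n$.
\item[(C)] (Kempe--Pyber--Shalev \cite[Theorem A]{KPS}.) If every nontrivial element of a subgroup $H\leq S_b$ moves at least $\log_2b$ points, then $|H|\leq2^{10b}$.
\end{itemize}

The next lemma is a sparse form of the usual random subset argument \cite{CNS,RS}.

\begin{lemma}\label{lemrandom}
Let $b\geq1$ and $n\geq100b$. Let $\mathcal F$ be a set of at most $2^{10b}$ permutations of $\Omega$, each moving at least $n/3$ points. Then some $S\subset\Omega$ with $|S|\leq100b$ is preserved by no element of $\mathcal F$.
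\end{lemma}
\begin{proof}
Put each point in $S$ independently with probability $p=50b/n\leq1/2$. A cycle of length $j\geq2$ is contained in $S$ or disjoint from $S$ with probability
\[
p^j+(1-p)^j\leq\bigl(p^2+(1-p)^2\bigr)^{j/2}\leq(1-p)^{j/2}.
\]
A given element of $\mathcal F$ therefore preserves $S$ with probability at most $e^{-pn/6}=e^{-25b/3}$. The probability that some element does so is at most $(2^{10}e^{-25/3})^b<1/3$. By Markov's inequality, $|S|>100b$ with probability at most $1/2$.
\end{proof}

The setwise stabilizer of a base of size $b$ may have order $b!$, which is too large for Lemma \ref{lemrandom}. We get around this by applying the lemma twice.

\begin{proposition}\label{propmove}
Let $P\leq\Sym(\Omega)$ be a group, not necessarily transitive, whose nontrivial elements all move at least $n/3$ points. Suppose that $P$ has a base $B$ of size $b\geq1$ and that $n\geq100b$. Then $P$ has a rigid marking of length $3$ and size at most $201b$.
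\end{proposition}
\begin{proof}
The setwise stabilizer $H$ of $B$ in $P$ acts faithfully on $B$. Let $\mathcal F$ be the set of nontrivial elements of $H$ that move fewer than $\log_2b$ points of $B$. On $B$, each of these is a product of fewer than $\log_2b$ transpositions, so
\[
|\mathcal F|\leq b^{2\log_2b}\leq2^{10b}.
\]
Lemma \ref{lemrandom} gives a set $S\subset\Omega$ of size at most $100b$ whose stabilizer $H'$ in $H$ is disjoint from $\mathcal F$. By (C), applied to the action on $B$, we have $|H'|\leq2^{10b}$. Applying Lemma \ref{lemrandom} to $H'\setminus\{1\}$ gives a set $S'$ of size at most $100b$ for which $(B,S,S')$ is rigid.
\end{proof}

\subsection{Groups of subset type}

Given $m$ and $\ell$, put
\[
t=m/\ell\geq2\qquad\mbox{and}\qquad s=\log m/\log t\geq1.
\]
We have $t^\ell\leq|\Delta|\leq(et)^\ell\leq t^{3\ell}$. A group $G$ of subset type $(m,\ell,r)$ satisfies $(m!/2)^r\leq|G|\leq m^{mr}r^r$, and therefore
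\begin{equation}\label{eqlambda}
st\ll\lambda(G)\leq st+2\log r .
\end{equation}

We begin with $r=1$. The passage to the dual set system below is familiar from work on the base size of this action; see \cite{Ha}.

\begin{lemma}\label{lemsubsets}
If $\ell\geq2$, then the action of $S_m$ on $\Delta$ has a rigid marking of length $3$ and size $O(st)$.
\end{lemma}
\begin{proof}
Put $k=\lceil10st\rceil$, and suppose first that $k>m/10$, so that $m\ll st$. Identify $[m]$ with $\Z/m\Z$ and let $I_j=\{j,\ldots,j+\ell-1\}$. Two of these $m$ intervals meet in $\ell-1$ points exactly when they are consecutive. A permutation preserving the marking $(\{I_j\}_j,\{I_0\},\{I_1\})$ thus induces an automorphism of an $m$-cycle that fixes two adjacent vertices. It fixes every $I_j$, and hence every $\{j\}=I_j\setminus I_{j+1}$.

Now suppose that $k\leq m/10$. Then $k/t\geq10s$ and $\ell\geq10k/t\geq100$. We claim that there are distinct subsets $X_1,\ldots,X_m$ of $\Z/k\Z$ such that
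\begin{itemize}
\item[(i)] each element of $\Z/k\Z$ lies in exactly $\ell$ of them;
\item[(ii)] those of size $2$ are precisely the $k$ sets $\{j,j+1\}$.
\end{itemize}
The other $m-k$ sets must have average size $\alpha=k(\ell-2)/(m-k)$, and $0.98k/t\leq\alpha\leq k/(0.9t)$. Each $a\in\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ therefore satisfies $8s\leq a\leq1.22k/t\leq k/\sqrt t$, and so
\[
\binom ka\geq(k/a)^a\geq t^{4s}\geq m .
\]
Hence there is a family of $m-k$ distinct subsets, each of size $\lfloor\alpha\rfloor$ or $\lceil\alpha\rceil$, with total size $k(\ell-2)$.

Let $d_j$ be the number of members containing $j$, and choose the family to minimize $\sum_jd_j^2$. The average of the $d_j$ is the integer $\ell-2$. If they are not all equal, then $d_i\geq d_j+2$ for some $i,j$. In that case more members contain $i$ but not $j$ than contain $j$ but not $i$. So in some member we can replace $i$ by $j$ and obtain a set outside the family. This lowers $\sum_jd_j^2$, a contradiction. Thus $d_j=\ell-2$ for all $j$, and adding the sets $\{j,j+1\}$ proves the claim.

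Put $E_j=\{v\in[m]:j\in X_v\}$. These sets lie in $\Delta$ by (i), and are distinct by (ii). Suppose that $g\in S_m$ preserves $(\{E_j\}_j,\{E_0\},\{E_1\})$, and define a permutation $\tau$ of $\Z/k\Z$ by $gE_j=E_{\tau j}$. Then $X_{gv}=\tau X_v$ for all $v$. By (ii), $\tau$ is an automorphism of the $k$-cycle. It fixes $0$ and $1$, so it is trivial. As the $X_v$ are distinct, $g=1$.
\end{proof}

\begin{proposition}\label{propproduct}
Let $G$ be of subset type $(m,\ell,r)$ with $(\ell,r)\neq(1,1)$. Then there is a marking of length $3$ and size $O(\lambda(G))$ such that every nontrivial element of its stabilizer moves at least $4n/5$ points.
\end{proposition}
\begin{proof}
An element $(1,\ldots,1;\pi)$ with $\pi\neq1$ fixes at most $n/|\Delta|\leq n/5$ points. By \eqref{eqlambda}, it is enough to find a marking of size $O(st)$ that forces $g_1=\cdots=g_r=1$. For $E\in\Delta$ write $\bar E=(E,\ldots,E)\in\Omega$, so that $g\bar E=(g_1E,\ldots,g_rE)$.

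If $\ell\geq2$, take the image under $E\mapsto\bar E$ of the marking in Lemma \ref{lemsubsets}. If $g$ preserves it, then each $g_i$ preserves the original marking and is trivial.

If $\ell=1$, then $\Delta=[m]$, $st=m$ and $r\geq2$. Take the three sets
\[
\{\bar v:v\in[m]\},\qquad\{\bar1\},\qquad\{(v+1,v,\ldots,v):1\leq v<m\}.
\]
The first forces all the $g_i$ to equal one permutation $h$, and the second forces $h(1)=1$. The third forces $h$ to take pairs of consecutive integers to pairs of consecutive integers. Hence $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Since $G$ is transitive, $\lambda(G)\geq1$. If $G$ contains $A_n$, then $\gamma(G)\leq n\ll\lambda(G)$. Assume from now on that it does not.

We claim that $G$ has a rigid marking of length $O(1)$ and size $O(\lambda(G))$. For $n<10^4$, take the list of all singletons. For $n\geq10^4$, (A) gives $b(G)\leq26\lambda(G)$ and $n\geq100b(G)$. If $G$ is not of subset type, the claim follows from (B) and Proposition \ref{propmove}. Otherwise, let $P$ be the stabilizer of the marking in Proposition \ref{propproduct}. A base for $G$ is a base for $P$, so Proposition \ref{propmove} applies to $P$. Concatenating the two markings proves the claim.

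Lemmas \ref{lemrigid} and \ref{lemtrace} now give $\sigma(G)\ll\lambda(G)$ and $\gamma(G)\leq\beta(G)\ll\lambda(G)$. Finally, there are at most $(n+1)^D\leq n^{2D}$ monomials of degree at most $D$. Since $[L:L^G]=|G|$, we have $\sigma(G)\geq\lambda(G)/2$.
\end{proof}

\subsection{Remarks}

\begin{enumerate}
\item Let $N_D$ be the number of orbits of $G$ on $\Omega^D$. The invariants of degree at most $D$ are spanned by orbit sums of monomials, and there are at most $(D+1)N_D$ of these. Hence
\begin{equation}\label{eqlower}
n\leq(D+1)N_D\qquad\mbox{for }D=\gamma(G).
\end{equation}
For $S_5\wr S_r$ acting on $[5]^r$, with $r\geq2$, we have $N_D\leq(r+1)^{5^D}$. This gives $\gamma(G)\gg\log r\asymp\lambda(G)$. So the order of magnitude in \eqref{eqconj} is attained by primitive groups that do not contain $A_n$ and have $\lambda(G)$ arbitrarily large.

\item A monomial of degree less than $\binom n2$ has two equal exponents, so every $A_n$-invariant of such a degree is symmetric. For $n\geq3$ it follows that $\gamma(A_n)=n$ and $\beta(A_n)\geq\binom n2$. Thus $A_n$ must be excluded from the bound on $\beta(G)$.

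\item The proof of Theorem \ref{thmain} is valid with any field in place of $\Q$, with the same constants.
\end{enumerate}

\section{Independent invariants of smaller degree}

Let $V$ be a vector space of dimension $m$ over $\F_q$. We equip $V$ with the zero form, a nondegenerate alternating or Hermitian form, or a quadratic form with nondegenerate polarization. Let $G_0$ be the corresponding group ${\rm PSL}(V)$, ${\rm PSp}(V)$, ${\rm PSU}(V)$ or ${\rm P}\Omega(V)$. A {\it singular point} is the line $[v]$ spanned by a nonzero vector on which the form vanishes. In the first two cases every point is singular.

\begin{theorem}\label{thclass}
Let $m\geq10$, and let $G$ be a group with $G_0\leq G\leq{\rm P}\Gamma{\rm L}(V)$ that preserves the set $\Omega$ of singular points. For the action of $G$ on $\Omega$ we have $\gamma(G)\asymp\sqrt m$.
\end{theorem}

Here $\log|G|\asymp m^2\log q$ and $\log n\asymp m\log q$, so $\lambda(G)\asymp m$. Our second result depends only on the degree.

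\begin{theorem}\label{thlog}
Let $G$ be a primitive permutation group of degree $n$ that does not contain $A_n$. Then $\delta(G)\ll\log n$, and hence $\gamma(G)\ll\log n$.
\end{theorem}

Both upper bounds rest on a criterion established in \S3.1. We apply it to the classical groups in \S3.2 and to the groups of subset type in \S3.3. In \S3.4 we deduce a bound for groups that need not be primitive.

\subsection{Identifying one point at a time}

Fix a marking $(S_1,\ldots,S_\nu)$ of $\Omega$. We say that $g\in G$ {\it respects} a set $T\subset\Omega$ if $g(T\cap S_i)\subset S_i$ for every $i$. We say that $T$ {\it pins} a point $\omega$ if every $g\in G$ respecting $T$ fixes $\omega$. This property persists when $T$ is enlarged or further sets are added to the marking. Unlike Lemma \ref{lemrigid}, the next lemma does not involve the size of the marking.

\begin{lemma}\label{lempin}
Suppose that, for some marking of length $\nu$, every point of $\Omega$ is pinned by a set of at most $N$ points. Then $\delta(G)\leq2^\nu N$.
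\end{lemma}
\begin{proof}
Regard the function $c$ of \eqref{eqc} as a point of $\Q^\Omega$. For $0\leq a<2^\nu$, let $P_a$ be the polynomial of degree $2^\nu-1$ that equals $1$ at $a$ and vanishes at the other integers in $[0,2^\nu)$. For $T\subset\Omega$ put
\[
\phi_T=\prod_{\eta\in T}P_{c(\eta)}(x_\eta).
\]
The value $(g\phi_T)(c)$ is $1$ if $c(g\eta)=c(\eta)$ for all $\eta\in T$, and is $0$ otherwise. In particular it vanishes unless $g$ respects $T$.

Fix $\omega\in\Omega$. Let the $g_i$ represent $G/G_\omega$, put $\omega_i=g_i\omega$, and let $T_i$ be a set of at most $N$ points pinning $\omega_i$. The polynomials
\[
u_j=g_j^{-1}\sum_{h\in G_{\omega_j}}h\phi_{T_j}
\]
are $G_\omega$-invariant and have degree at most $2^\nu N$. For $h\in G_{\omega_j}$, the element $g_ig_j^{-1}h$ takes $\omega_j$ to $\omega_i$. If $i\neq j$ it cannot respect $T_j$, and so $(g_iu_j)(c)=0$. On the other hand $(g_ju_j)(c)\geq1$, from the term $h=1$. Thus \eqref{eqdet} holds, and $\delta(G,G_\omega)\leq2^\nu N$.
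\end{proof}

\subsection{Classical groups}

Put $h=\lfloor(m-2)/4\rfloor\geq2$. We first find subspaces of singular vectors that encode a shift operator.

\begin{lemma}\label{lemgraphs}
There are subspaces $U,W\subset V$ with $U\cap W=0$, a basis $e_1,\ldots,e_h,e_1',\ldots,e_h'$ of $U$, and an isomorphism $\iota:U\to W$ with the following property. Define $\theta:U\to U$ by $\theta e_i=e_{i+1}$ and $\theta e_i'=e_{i+1}'$, where $e_{h+1}=e'_{h+1}=0$. Then $U$, $W$ and the graphs
\[
\Gamma_j=\{u+\iota\theta^ju:u\in U\}\qquad(j\geq0)
\]
consist of singular vectors.
\end{lemma}
\begin{proof}
Only the Hermitian and quadratic cases need an argument. Write $(\cdot,\cdot)$ for the Hermitian form, or for the polarization of the quadratic form $Q$. The Witt index is at least $(m-2)/2\geq2h$, so there are totally singular subspaces $U,W$ of dimension $2h$ in perfect duality. Choose bases $e_i,e_i'$ of $U$ and $f_i,f_i'$ of $W$ such that
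\[
(e_i,f'_{h+1-i})=1,\qquad(e_i',f_{h+1-i})=-1,
\]
and all other pairings between the two bases vanish. Set $\iota e_i=f_i$ and $\iota e_i'=f_i'$.

The only nonzero values of $(u,\iota\theta^jv)$ on basis vectors are $1$ when $u=e_i$, $v=e'_k$, and $-1$ when $u=e'_k$, $v=e_i$, where $i+k+j=h+1$. So this pairing has an alternating matrix with entries in the prime field. Let $z=(u,\iota\theta^ju)$. In the quadratic case, $Q(u+\iota\theta^ju)=z=0$. In the Hermitian case $\bar z=-z$, and $u+\iota\theta^ju$ has norm $z+\bar z=0$.
\end{proof}

The next lemma deals with scalars, field automorphisms and the part of $V$ outside $U\oplus W$.

\begin{lemma}\label{lemframe}
There are a complement $Z$ to $U\oplus W$ in $V$ and a set $\Phi$ of at most $24$ singular points such that every $g\in G$ fixing $\Phi$ pointwise is induced by a linear map $\tilde g$ that fixes $e_1$, $e_1'$ and every vector of $Z$.
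\end{lemma}
\begin{proof}
The singular vectors span $V$, so there is a complement $Z$ with a basis of $m-4h\leq5$ singular vectors $z_i$. Since $\dim U\geq4$, we can choose $y_i\in U$ orthogonal to $z_i$ and linearly independent of $e_1$. Let $\xi$ generate $\F_q^\times$, and let $\Phi$ consist of the singular points
\[
[e_1],\ [e_1'],\ [e_1+e_1'],\ [e_1+\xi e_1'],\quad\mbox{and}\quad[y_i],\ [e_1+y_i],\ [z_i],\ [y_i+z_i]\ \mbox{ for all }i.
\]
Let $g$ fix $\Phi$ pointwise, and let $\tilde g$ be its semilinear lift with $\tilde ge_1=e_1$. If $u,v$ are independent, $\tilde gu=u$, and $g$ fixes $[v]$ and $[u+v]$, then $\tilde gv=v$. Hence $\tilde g$ fixes $e_1'$, each $y_i$, and then each $z_i$. As $g$ also fixes $[e_1+\xi e_1']$, the field automorphism attached to $\tilde g$ fixes $\xi$, and so is trivial.
\end{proof}

We now reach an arbitrary vector by the baby steps and giant steps that Paterson and Stockmeyer \cite{PS} use to evaluate polynomials.

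\vspace{2ex}
\begin{proof}[Proof of Theorem \ref{thclass}]
Put $J=\lceil\sqrt h\rceil$. Mark the five sets of points lying in $U$, $W$, $\Gamma_0$, $\Gamma_1$ and $\Gamma_J$, and mark each point of $\Phi$ as a singleton. For a set $T$ with $\Phi\subset T\subset\Omega$, call a vector {\it secured} if it is fixed by $\tilde g$ whenever $g$ respects $T$. By Lemma \ref{lemframe}, the secured vectors form a subspace containing $e_1$, $e_1'$ and $Z$. We can enlarge this subspace in two ways.
\begin{itemize}
\item[(a)] Let $u\in U$ be secured, let $j\in\{0,1,J\}$, and suppose that $w=\iota\theta^ju\neq0$. Add $[w]$ and $[u+w]$ to $T$. If $g$ respects the new set, then $\tilde gw\in W$ and $u+\tilde gw\in\Gamma_j$. Hence $\tilde gw=w$, and $w$ is secured.
\item[(b)] Let $w=\iota u\neq0$ be secured, where $u\in U$. Add $[u]$ and $[u+w]$ to $T$. If $g$ respects the new set, then $\tilde gu\in U$ and $\tilde gu+w\in\Gamma_0$. Hence $\tilde gu=u$, and $u$ is secured.
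\end{itemize}
So once $u\in U$ is secured, two further points secure $\iota u$, and four further points secure either $\theta u$ or $\theta^Ju$.

Starting from $T=\Phi$ and applying $\theta$ repeatedly, we secure the span $U_0$ of the $e_i$ and $e_i'$ with $i\leq J$ by adding at most $8J$ points. Since $J^2\geq h$, every $u\in U$ can be written as
\[
u=u_1+\theta^J\bigl(u_2+\theta^J(u_3+\cdots+\theta^Ju_J)\bigr),\qquad u_i\in U_0.
\]
Working outwards, we secure $u$ with at most $4J$ further points. Every $v\in V$ has the form $u+\iota u'+z$ with $u,u'\in U$ and $z\in Z$. So every singular point is pinned by a set of at most $16J+26$ points. Lemmas \ref{lempin} and \ref{lemtrace} give $\gamma(G)\ll\sqrt m$.

For the lower bound, let $D=\gamma(G)$. By Witt's theorem, the orbit of a $D$-tuple of singular vectors under the full isometry group is determined by its space of linear relations and its Gram matrix. There are at most $q^{D^2}$ possibilities for each. The subgroup ${\rm SL}(V)$, ${\rm Sp}(V)$, ${\rm SU}(V)$ or $\Omega(V)$ has index at most $q^2$ in the isometry group, so $N_D\leq q^{2D^2+2}$. Counting the points in $U$ gives $n\geq q^{2h-1}$. Now \eqref{eqlower} yields $2h-1\leq2D^2+D+2$, and hence $D\gg\sqrt m$.
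\end{proof}

\subsection{A logarithmic bound}

We return to the notation of \S2.3. The role of the shift operator is now played by a binary tree.

\begin{lemma}\label{lemtree}
Let $G$ be of subset type $(m,\ell,r)$ with $(\ell,r)\neq(1,1)$. There is a marking of length $O(1)$ and, for each $v\in[m]$, a set $T_v\subset\Omega$ of size $O(\log m)$, such that every $(g_1,\ldots,g_r;\pi)\in G$ respecting $T_v$ has $g_iv=v$ for all $i$.
\end{lemma}
\begin{proof}
Every nonempty $Y\subset[m]$ is the vertex set of a binary tree of depth $O(\log m)$, with some root $o$. Colour its edges with three colours so that adjacent edges have different colours. Suppose that a map fixes $o$ and takes each edge of the path from $o$ to $v$ to an edge of the same colour. By induction along the path, it fixes $v$.

First let $\ell=1$, so that $r\geq2$, and take $Y=[m]$. Mark the sets $\{\bar u:u\in[m]\}$ and $\{\bar o\}$. For each colour, mark the set of points whose set of coordinates is an edge of that colour. Let $T_v$ consist of the points $\bar u$ for the vertices $u$ of the path from $o$ to $v$, together with one point $(u,u',\ldots,u')$ for each edge $\{u,u'\}$ of this path. If $g$ respects $T_v$, then the $g_i$ agree on the vertices of the path. Their common restriction fixes $o$ and takes each edge of the path to an edge of the same colour. It therefore fixes $v$.

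Now let $\ell\geq2$. Using the map $E\mapsto\bar E$, it is enough to treat $S_m$ acting on $\Delta$. Fix $K\subset[m]$ with $|K|=\ell-2$, and take $Y=[m]\setminus K$. For each colour, mark the set of all $K\cup\{u,u'\}$ with $\{u,u'\}$ an edge of that colour. Also mark, as singletons, two elements of $\Delta$ with intersection $K$ and two with intersection $K\cup\{o\}$. These exist because $|Y|\geq4$.

For $v\in Y$, let $T_v$ consist of these four elements and the sets $K\cup\{u,u'\}$ for the edges of the path from $o$ to $v$. A permutation respecting $T_v$ preserves $K$, fixes $o$, and takes each edge of the path to an edge of the same colour. So it fixes $v$. Carrying out this construction for two disjoint choices of $K$ covers every $v\in[m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlog}]
By Theorem \ref{thmain}, we have $\delta(G)\leq\sigma(G)\ll\lambda(G)$. This suffices whenever $\lambda(G)\ll\log n$. By (B), we may therefore assume that $G$ is of subset type $(m,\ell,r)$, with $(\ell,r)\neq(1,1)$.

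Note that $\log n\geq r$ and $\log n\geq r\ell\log t$. Also $s\leq1+\log_2\ell\leq\ell$, so $st\leq m$. If $r>m$, then $st\leq\log n$. If $\ell>\sqrt m$, then $2\leq t<\sqrt m$, and
\[
st=\frac{t}{\log t}\log m\ll\sqrt m<\ell\ll\log n .
\]
In either case \eqref{eqlambda} gives $\lambda(G)\ll\log n$. So we may assume that $r\leq m$ and $\ell\leq\sqrt m$. Then $\log n\geq\frac12r\ell\log m$.

Since $r\leq|\Delta|$, there is a point $\omega^*\in\Delta^r$ with pairwise distinct coordinates. Add $\{\omega^*\}$ to the marking of Lemma \ref{lemtree}. Given $\omega\in\Omega$, let $T$ be the union of $\{\omega^*\}$ and the sets $T_v$, where $v$ runs over the at most $2r\ell$ elements of $[m]$ lying in a coordinate of $\omega$ or $\omega^*$. Then $|T|\ll r\ell\log m\ll\log n$.

Suppose that $g=(g_1,\ldots,g_r;\pi)$ respects $T$. Each $g_i$ fixes every coordinate of $\omega$ and of $\omega^*$. The equality $g\omega^*=\omega^*$ now forces $\pi=1$, and so $g\omega=\omega$. Thus $T$ pins $\omega$, and the theorem follows from Lemmas \ref{lempin} and \ref{lemtrace}.
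\end{proof}

The bound cannot be lowered by more than a factor of $\log\log n$. For $S_m$ acting on two-element subsets, any $D$ subsets can be moved into $\{1,\ldots,2D\}$, so $N_D\leq(2D)^{2D}$. By \eqref{eqlower}, these groups have $\gamma(G)\gg\log n/\log\log n$. We do not know whether $O(\log n/\log\log n)$ holds for all the groups in Theorem \ref{thlog}.

\subsection{Imprimitive and intransitive groups}

The quantity $\delta$ is subadditive along chains of subgroups, so Theorem \ref{thlog} has consequences for arbitrary permutation groups.

\begin{cor}
Let $d\geq4$, and let $G$ be a permutation group of degree $n$ such that $A_{d+1}$ is not a quotient of any subgroup of $G$. Then
\[
\gamma(G)\ll\frac{d}{\log d}\,\log n .
\]
In particular, $\gamma(G)\ll\log n$ for every solvable permutation group of degree $n$.
\end{cor}
\begin{proof}
Fix $\omega\in\Omega$, and choose a chain $G=H_0>H_1>\cdots>H_k=G_\omega$ in which each subgroup is maximal in the preceding one. Multiplying bases in the corresponding tower of fields gives
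\[
\delta(G,G_\omega)\leq\sum_{i=1}^k\delta(H_{i-1},H_i).
\]
Let $P_i$ be the primitive group induced by $H_{i-1}$ on $H_{i-1}/H_i$, and let $n_i$ be its degree. The $n_i$ translates of the set $H_i\omega$ under $H_{i-1}$ are disjoint. Summing the variables over each translate gives $n_i$ independent linear forms, which $H_{i-1}$ permutes through $P_i$. Substituting these forms for the variables of $P_i$, and using \eqref{eqdet}, shows that $\delta(H_{i-1},H_i)\leq\delta(P_i)$.

If $P_i$ does not contain $A_{n_i}$, then $\delta(P_i)\ll\log n_i$ by Theorem \ref{thlog}. Otherwise $n_i\leq d$. The powers of a single variable satisfy \eqref{eqdet} by the Vandermonde formula, so in this case $\delta(P_i)\leq n_i-1\ll(d/\log d)\log n_i$. Since $\prod_in_i\leq n$, the corollary follows from Lemma \ref{lemtrace}.
\end{proof}

\end{document}
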